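\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
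\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title[The derived category of $\Mbar_3$]{The derived category of the stack of stable curves of genus 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli stack of stable curves of genus 3 has a full exceptional collection, of length 1539. As an application, we determine its K-groups and the dimension of its orbifold cohomology. We also treat stable curves of genus 2 with one marked point.

The main step is the construction of a full exceptional collection on a crepant categorical resolution of the GIT moduli space of plane quartics.
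\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection is the simplest structure that a derived category can have. It reduces the study of coherent sheaves to finitely many objects, and it determines every additive invariant, from integral K-theory to Hochschild homology. It is therefore a basic problem to decide which of the moduli stacks $\Mbar_{g,n}$ admit one.

In genus $0$, Castravet and Tevelev constructed full exceptional collections invariant under permutation of the markings, answering a question of Orlov and Manin \cite{CT}. In positive genus the derived category sees all automorphisms of curves, and even the Grothendieck group has been computed in few cases. Edidin and Hu computed it for $\mathcal{M}_2$ and $\Mbar_2$ \cite{EH}. Arena, Cela, Landi and Pernice did so for $\Mbar_{1,2}$, by means of a formula for weighted blowups \cite{ACLP}, and Zeng for smooth hyperelliptic curves \cite{Ze}.

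In genus $3$, the Chow ring of $\Mbar_3$ is known with rational coefficients \cite{Fa} and with $\Z[1/6]$-coefficients \cite{Pe}. Pagani and Tommasi computed the part of its orbifold cohomology that comes from automorphisms of smooth curves \cite{PT}. To our knowledge, neither the derived category nor the Grothendieck group of $\Mbar_g$ has been determined for any $g\geq 3$. Our main result, proved in \S\ref{sub:proof}, settles the existence problem in genus $3$.

\begin{Thm}\label{thm:main}
The bounded derived category of coherent sheaves on the complex moduli stack $\Mbar_3$ has a full exceptional collection of length $1539$.

The stack $\Mbar_{2,1}$ and the stacks of pseudostable curves $\Mbar_3^{\ps}$ and $\Mbar_{2,1}^{\ps}$ also have full exceptional collections, of lengths $196$, $249$ and $61$ respectively.
\end{Thm}

The proof follows the log minimal model program of $\Mbar_3$, worked out by Hyeon and Lee \cite{HyL}. On the level of stacks it has three steps. Elliptic tails are contracted by weighted blowdowns, elliptic bridges are flipped, and the hyperelliptic divisor is contracted by one more weighted blowdown. The outcome is the stack $\cQ$ of semistable plane quartics.

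There are two difficulties. The first is that after the flip the stacks are no longer Deligne--Mumford, and their derived categories are too large to embed in that of $\Mbar_3$. We replace them by the subcategories $\cN$ of complexes on which every one-dimensional torus of automorphisms acts with weights in $[-4,4]$. In Proposition~\ref{prop:wall} we prove a formula for $\cN$ that covers both weighted blowups and flips.

The second and more serious difficulty is that $\cQ$ has Picard rank one, so that there is no further wall to cross. Moreover, ternary quartics are not a quasi-symmetric representation of $\SL_3$, so the crepant resolutions of \cite{SVdB} for such representations are not available. The natural collection of vector bundles, of the kind studied in \cite{HLK}, is exceptional but not full. We find the five missing objects.

\begin{Thm}\label{thm:quartics}
Write $\cQ=[V^{\sst}/\GL_3]$, where $V=\Sym^4\bE\otimes\det\bE^{-1}$ and $\bE$ is the standard representation. Then $\cN(\cQ)$ has a full exceptional collection of length $80$. It consists of the $75$ vector bundles
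\[
\Sigma^{\chi}\bE,\qquad \chi_1-\chi_3\leq 4,\quad 0\leq \chi_1+\chi_2+\chi_3\leq 14,
\]
and of the cones of the five Pieri maps
\[
\Sigma^{(2,1,-3)}\bE\otimes\det\bE^{k}\longrightarrow \Sigma^{(3,0,-2)}\bE\otimes\det\bE^{k},\qquad 0\leq k\leq 4 .
\]
\end{Thm}

In \S\ref{sec:applications} we deduce the following.

\begin{Cor}\label{cor:main}
We have $K_0(\Mbar_3)\simeq\Z^{1539}$, and more generally $K_i(\Mbar_3)\simeq K_i(\C)^{\oplus 1539}$ for all $i$. The cohomology of the inertia stack of $\Mbar_3$ has dimension $1539$ and is spanned by classes of Hodge type $(p,p)$.
\end{Cor}

\subsection{Outline of the paper}
In \S\ref{sec:basics} we recall the quantization theorem and the stacks of the Hassett--Keel program, and we prove a generation lemma. In \S\ref{sec:GIT} we construct exceptional collections on four kinds of GIT quotients, ending with the proof of Theorem~\ref{thm:quartics}. In \S\ref{sec:M3} we prove the wall-crossing formula, apply it to each step of the program, and deduce Theorem~\ref{thm:main}. The applications are in \S\ref{sec:applications}.

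\subsection{Conventions}
We work over $\C$. For a smooth stack $\cX$ of finite type, $D(\cX)$ is the bounded derived category of coherent sheaves. All functors are derived, including the fiber $F|_x$ at a point. Angle brackets denote generated thick subcategories. In semiorthogonal decompositions and exceptional sequences there are no morphisms from right to left.

A representation $\rho$ of a group $H$ defines a vector bundle on any quotient $[Y/H]$, whose sections are the equivariant maps $Y\to\rho$. We denote this bundle by $\rho$ as well. Weighted projective stacks are denoted by $\cP(w_1,\dots,w_d)$.

\section{Basics on Windows and Moduli of Curves}\label{sec:basics}

\subsection{Windows}

Let a reductive group $H$ act on a smooth variety $Y$ which is projective over an affine variety, and fix a linearized ample line bundle. The unstable locus is the union of the Kempf--Ness strata. Each stratum comes with a cocharacter $\lambda$ and a center contained in the fixed locus $Y^\lambda$. Let $\eta$ be the sum of the absolute values of the negative $\lambda$-weights of $T_Y$ along the center, minus the same sum for the Lie algebra of $H$.

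\begin{Thm}[Quantization, \cite{Te}, {\cite[Theorem 3.29]{HL}}]\label{thm:quant}
Let $F\in D([Y/H])$. If for every stratum the $\lambda$-weights of $F$ along the center are less than $\eta$, then $R\Gamma([Y/H],F)\to R\Gamma([Y^{\sst}/H],F)$ is an isomorphism.
\end{Thm}

\begin{Def}
A representation of an algebraic group $K$ is \emph{small} if its weights under every injective homomorphism $\Gm\to K$ lie in $[-4,4]$. We write $\cN(\cX)\subset D(\cX)$ for the thick subcategory of objects $F$ such that $H^*(F|_x)$ is a small representation of $\Aut(x)$ for all $x\in\cX(\C)$.
\end{Def}

If $\cX$ is Deligne--Mumford, then $\cN(\cX)=D(\cX)$. For the other stacks to which we apply the definition, $\cN$ is a window category in the sense of \cite{SVdB,BPT}.

\begin{Lemma}\label{lem:generation}
Let $\cY$ be a smooth quotient stack with a good moduli space $\pi\colon\cY\to Y$, where $Y$ is projective over an affine variety $U$, and let $o\in U$. Let $\cE$ be a set of vector bundles on $\cY$, closed under tensoring with $\pi^*\cO_Y(-1)$ for some ample $\cO_Y(1)$. Let $F\in D(\cY)$. Assume that, at each closed point $y$ over $o$, every irreducible representation of $\Aut(y)$ in $H^*(F|_y)$ occurs in $E|_y$ for some $E\in\cE$. Then $F\in\langle\cE\rangle$ after shrinking $U$ around $o$.
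\end{Lemma}

\begin{proof}
Suppose that $F$ has cohomology in degrees $\leq m$. Then $H^m(F|_y)$ is the ordinary fiber of the sheaf $\mathcal{H}^m(F)$. By exactness of $\pi_*$ and Serre's theorems on $Y$, every equivariant map $E|_y\to H^m(F|_y)$ lifts to a morphism $E(-k)[-m]\to F$ for $k\gg0$. Hence there are a finite sum $P$ of members of $\cE$ and a morphism $P[-m]\to F$ such that $P\to\mathcal{H}^m(F)$ is surjective over $o$. The support of the cokernel has closed image in $U$, so the map is surjective after shrinking. The cone has cohomology in degrees $<m$ and again satisfies the hypothesis.

Iterating, we get a triangle $P'\to F\to F'$ with $P'\in\langle\cE\rangle$ and $F'$ in arbitrarily negative degrees. As $F$ is perfect and $Y$ has finite cohomological dimension, the second map is zero after finitely many steps. Then $F$ is a summand of $P'$.
\end{proof}

\subsection{The Hassett--Keel Stacks}\label{sub:HK}

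We use the stacks $\Mbar_{g,n}(\alpha)$ of $\alpha$-stable curves of \cite[Definition 2.5]{AFSW}. They parametrize pointed curves with $\omega_C(\sum p_i)$ ample, subject to conditions which change at $\alpha=9/11$, $7/10$ and $2/3$.
\begin{itemize}
\item For $\alpha>9/11$ the curves are the stable ones.
\item For $7/10<\alpha<9/11$ they are the \emph{pseudostable} ones: they have nodes and cusps, and no nodally attached elliptic tails. This stack is the proper Deligne--Mumford stack $\Mbar_{g,n}^{\ps}$.
\item At $\alpha=7/10$ tacnodes are allowed, but not tacnodally attached elliptic tails. For $2/3<\alpha<7/10$ one also forbids nodally attached elliptic bridges, and tacnodal chains of them.
\item At $\alpha=2/3$ ramphoid cusps are allowed, but not as attaching points of elliptic tails or chains. Just below $2/3$ one also forbids nodally attached Weierstrass tails, that is, genus $2$ tails attached at a Weierstrass point, and chains ending in them.
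\end{itemize}
Here a marked point may play the role of an attaching node, and tails and chains contain no other marked points. For $\alpha=9/11$, $7/10$, $2/3$, the \emph{$\alpha$-atom} is the tail or bridge $w^2=x^3$, $w^2=x^4$, $w^2=x^5$ respectively, attached at its points at infinity.

\begin{Thm}[{\cite[Main Theorem and \S\S2--3]{AFSW}}]\label{thm:HK}
Let $(g,n)$ be $(3,0)$ or $(2,1)$, and let $\alpha\in\{9/11,7/10,2/3\}$.
\begin{enumerate}
\item The stack $\Mbar_{g,n}(\alpha)$ is smooth, has a proper good moduli space, and contains $\Mbar_{g,n}(\alpha\pm\epsilon)$ as open substacks.
\item A closed point $C$ either lies in both open substacks or contains an $\alpha$-atom. Each of its nodally attached elliptic tails (respectively elliptic bridges, Weierstrass tails) is an $\alpha$-atom.
\item \'Etale locally on the good moduli space around $C$, the stack is $[T^1(C)/\Aut(C)]$, where $T^1(C)$ is the space of first order deformations. The two open substacks are the semistable loci of $\theta^{\pm1}$, for a character $\theta$ with the same positive weight on the torus $\Gm$ of each atom.
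\end{enumerate}
\end{Thm}

In (3) we have linearized the local presentations of \cite{AFSW} by the slice theorem \cite{AHR}. The torus of an atom acts on the deformations of its singularity with weights $(4,6)$, $(2,3,4)$ and $(4,6,8,10)$ respectively. It acts with weight $-1$ on the smoothing of each attaching node and on the crimping parameter of a ramphoid cusp, and trivially on the remaining deformations.

\section{Exceptional Collections on GIT Quotients}\label{sec:GIT}

\subsection{The Four Cases}\label{sub:cases}

Let $H$ be a reductive group, with a central cocharacter $\zeta$ and a character $\theta$ such that $\langle\zeta,\theta\rangle>0$. Put $H_0=(\ker\theta)^\circ$. The \emph{degree} of an irreducible representation is its $\zeta$-weight. Let $V$ be a representation whose summands have positive degree, and put
\[
\ell=\deg\det V,\qquad \cZ=[V^{\sst}/H].
\]
Semistability is taken with respect to $\theta$, so $V^{\sst}$ is the complement of the nullcone of $H_0$. The good moduli space $\pi\colon\cZ\to Z$ is projective, and a power of $\theta$ descends to an ample line bundle on it. We need four cases.
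\begin{enumerate}
\item[(a)] $H=\Gm\times K$ with $K$ finite, and $V\neq0$ is arbitrary.
\item[(b)] $H=(\Gm^2\rtimes S_2)\times\mu_2$, with $\zeta$ the diagonal and $\theta$ the product of the two coordinates of $\Gm^2$. Here $V=\C^3\oplus\C^3$, each $\Gm$ acts on one summand with weights $(2,3,4)$, the group $S_2$ swaps the summands, and $\mu_2$ acts trivially. Thus $\ell=18$.
\item[(c)] $H=\PGL_2\times\Gm$, with $\zeta$ and $\theta$ given by the second factor, and $V$ is the space of binary octics, placed in degree $2$. Thus $\ell=18$.
\item[(d)] $H=\GL_3$, with $\zeta$ the scalars and $\theta=\det$, and $V=\Sym^4\bE\otimes\det\bE^{-1}$. Thus $\ell=15$ and $\cZ=\cQ$.
\end{enumerate}
In cases (a)--(c), let $\cL$ be the set of irreducible representations of $H$ which are small for $H_0$. In case (d), let $\cL$ be the set of $\Sigma^\chi\bE$ with $\chi_1-\chi_3\leq4$. For an interval $J$, let $\cL_J$ be the set of members of $\cL$ with degree in $J$. In cases (c) and (d) there are five members of each degree.

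In this section, $\RHom$ without a subscript is taken on $[V/H]$. For irreducible $\rho,\rho'$ it is concentrated in cohomological degree $0$, and it equals $\Hom_H(\rho,\rho')$ if $\deg\rho'\leq\deg\rho$. We call a pair $(A,B)$ of objects \emph{faithful} if $\RHom(A,B)\to\RHom_{\cZ}(A,B)$ is an isomorphism.

\begin{Prop}\label{prop:windows}
In cases (a), (b) and (c):
\begin{enumerate}
\item a pair $(\rho,\rho')$ in $\cL$ is faithful if $\deg\rho'-\deg\rho>-\ell$;
\item $\cN(\cZ)=\langle\cL_{[m,m+\ell)}\rangle$ for every integer $m$.
\end{enumerate}
\end{Prop}

\begin{proof}[Proof in cases (a) and (b)]
Case (a) follows from the cohomology of weighted projective stacks and the Koszul complex of the origin.

Case (b) is a weighted form of the Lefschetz decomposition of $\Sym^2\bP^n$ in \cite{Re}. The stack $\cZ$ has the finite \'etale cover $\cP(2,3,4)^2$, and the members of $\cL$ are the representations whose weights $(a,b)$ satisfy $|a-b|\leq4$. The bundle $\cO(a,b)$ has higher cohomology only if one entry is $\leq-9$ and the other is $\geq0$ or $\leq-9$. This cannot happen when $|a-b|\leq8$ and $a+b>-18$, which proves (1).

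Every object on $\cZ$ is a summand of a pushforward from the cover, so it suffices to prove (2) there. Put $u=a+b-m-17/2$ and $v=a-b$. We must show that the line bundles with $|u|<9$ and $|v|\leq4$ generate all the others. For any fixed choice of the two signs, a Koszul complex shows that the bundle $(u,v)$ is generated by the bundles $(u\pm i,v\pm i)$ with $2\leq i\leq9$. If $|u|>9$, we can choose the signs so that $|u|$ decreases. If $|u|<9$ and $|v|\geq5$, we choose both signs so as to move towards zero. Then $|u|$ stays below $9$ and $|v|$ decreases.
\end{proof}

Case (c) is proved in \S\ref{sub:octics}.

\subsection{A Criterion for Fullness}\label{sub:criterion}

From now until the end of \S\ref{sec:GIT} we are in case (c) or (d). Let $\lambda_*$ be the primitive dominant cocharacter of $\PGL_2$, respectively the cocharacter $(1,0,-1)$. In case (d), let $x,y,z$ be the standard basis of $\bE$, so that
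\[
V^{\lambda_*}=\{ax^2z^2+bxy^2z+cy^4\}.
\]
Such a quartic is semistable exactly when $a\neq0$ and $(b,c)\neq0$.

\begin{Lemma}\label{lem:stabilizers}
Every injective cocharacter fixing a point of $V^{\sst}$ is conjugate to $\lambda_*$. In particular $\cL\subset\cN(\cZ)$. If a closed point of $\cZ$ has infinite stabilizer $K$, then every small irreducible representation of $K$ occurs in a member of $\cL$.
\end{Lemma}

\begin{proof}
Such a cocharacter lies in $H_0$. In case (d), the $\SL_3$-weights of $V$ on which it vanishes must have $0$ in their convex hull, and this only happens along the three medians of the triangle of weights. This proves the first assertion.

In case (c), the only closed point with infinite stabilizer is the octic with two quadruple roots, and $K=\mathrm{O}_2\times\mu_2$. The small representations of $\PGL_2=\SO_3$ contain all small irreducible representations of $\mathrm{O}_2$.

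In case (d), we have $K=\SO_3$ for the double conic, and its small irreducible representations occur in $\Sym^j\bE$ with $j\leq4$. For the other points, $K$ normalizes the image of $\lambda_*$. If $b\neq0$, then $K=\mathrm{O}_2\subset\SO_3$ is generated by $\lambda_*$ and $(x,y,z)\mapsto(z,-y,x)$. If $b=0$, then $K$ is generated by $\mathrm{O}_2$ and $\varepsilon=\operatorname{diag}(1,-1,-1)$. In this case the four characters of $K/\Gm$ occur on $1$, $y$, $xz$ and $xyz$. An irreducible representation with weights $\pm j$, where $1\leq j\leq4$, is induced from one of two characters of $\Gm\times\langle\varepsilon\rangle$. These two characters are the restrictions of the highest weights $(j,0,0)$ and $(j,1,0)$.
\end{proof}

\begin{Lemma}[Serre duality]\label{lem:serre}
For $A,B\in\cN(\cZ)$ we have
\[
\RHom_{\cZ}(A,B)^*\simeq\RHom_{\cZ}(B,A\otimes\det V^{-1})[\dim\cZ].
\]
\end{Lemma}

\begin{proof}
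Let $\mathrm{Fl}$ be the flag variety of $H$, with its anticanonical polarization. Let $\cY\subset[(V^{\sst}\times\mathrm{Fl})/H]$ be the semistable locus, formed over each affine open subset of $Z$. The weight of $\lambda_*$ on $\omega_{\mathrm{Fl}}$ is nonzero at every fixed flag. By Lemma~\ref{lem:stabilizers} there are no strictly semistable points, so $\cY$ is a smooth proper Deligne--Mumford stack.

By the same lemma, each Kempf--Ness stratum has cocharacter $\lambda_*$. It has $\eta=9+\nu$, where $\nu\geq0$ is the contribution of $T_{\mathrm{Fl}}$, and where $9=10-1$ in case (c) and $9=13-4$ in case (d). The weight of $\omega_{\mathrm{Fl}}$ along the center is at most $\nu$, while $P=A^\vee\otimes B$ has weights in $[-8,8]$. Theorem~\ref{thm:quant}, applied locally on $Z$, gives
\[
R\Gamma(\cY,P)=R\Gamma(\cZ,P),\qquad R\Gamma(\cY,P^\vee\otimes\omega_{\cY})=R\Gamma(\cZ,P^\vee\otimes\det V^{-1})[-\dim\mathrm{Fl}].
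\]
We conclude by Serre duality on $\cY$.
\end{proof}

The following criterion is modeled on the construction of exceptional collections from graded Gorenstein algebras of finite global dimension (see \cite{Or}).

\begin{Prop}\label{prop:criterion}
Let $(E_i)_{i\in\Z}$ be an exceptional sequence in $D([V/H])$, let $\cW$ be the subcategory it generates, and let $N>0$. Assume the following.
\begin{enumerate}
\item The set $\{E_i\}$ contains $\cL$ and is stable under tensoring with $\theta^{\pm1}$. Moreover $E_{i+N}=E_i\otimes\det V$ and $E_i|_{\cZ}\in\cN(\cZ)$.
\item The pair $(E_i,E_j)$ is faithful whenever $j>i-N$.
\item For each $i$ there is $S_i\in\cW$ such that $\RHom(E_j,S_i)\neq0$ if and only if $j=i$.
\end{enumerate}
Then any $N$ consecutive objects $E_i$ form a full exceptional collection of $\cN(\cZ)$.
\end{Prop}

\begin{proof}
They form an exceptional collection by (2). We first show that the subcategory they generate does not depend on the starting index.

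Fix $i$ and put $S=S_i$. By (2) and (3), $\RHom_{\cZ}(E_m,S)=0$ for $m\ll0$. Since $\theta$ is ample, it follows that $\pi_*(E_m^\vee\otimes S)=0$ for all $m$. As $S\in\cW$, we get $S|_{\cZ}=0$.

Let $[j,k]$ be a minimal interval with $S\in\langle E_j,\dots,E_k\rangle$. Then $\RHom(E_k,S)$ and $\RHom(S,E_j)$ are nonzero, so $k=i$. Take the triangle $S''\to S\to S'$ with $S'\in\langle E_j,\dots,E_{j+N-1}\rangle$ and $S''\in\langle E_m: m\geq j+N\rangle$. By (2),
\[
\RHom_{\cZ}(S',E_j)=\RHom(S',E_j)=\RHom(S,E_j)\neq0 .
\]
Since $S|_{\cZ}=0$, also $\RHom_{\cZ}(S'',E_j)\neq0$. By Lemma~\ref{lem:serre}, this complex is dual, up to a shift, to
\[
\RHom_{\cZ}(E_{j+N},S'')=\RHom(E_{j+N},S'')=\RHom(E_{j+N},S).
\]
Hence $j=i-N$. So on $\cZ$ each of $E_{i-N}$ and $E_i$ is generated by the other $N$ objects among $E_{i-N},\dots,E_i$. Therefore any $N$ consecutive objects generate the same subcategory $\cB\subset D(\cZ)$. It is admissible, contains $\cL$, and is stable under $\theta^{\pm1}$. In particular $\pi_*(B^\vee\otimes F)=0$ for $B\in\cB$ and $F\in\cB^\perp$.

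Next we show that objects of $\cB^\perp$ vanish on the stable locus $\cZ^{\mathrm{s}}$. There $\pi$ is a coarse moduli map, and $\omega_{\cZ}$ is a power of $\theta$. Grothendieck duality gives $\pi_*(F^\vee\otimes B)=0$ over the stable locus, for all $B\in\cB$ and $F\in\cB^\perp$. Let $\sigma$ be a representation of $H$, with decomposition triangle $B_\sigma\to\sigma\to F_\sigma$. This triangle splits over each affine open subset of $\pi(\cZ^{\mathrm{s}})$, so $F_\sigma$ is a vector bundle on $\cZ^{\mathrm{s}}$. It vanishes generically, because the generic stabilizer is $\mu_2\subset\Gm$ or trivial and all its characters occur in $\cL$. Thus $\sigma\simeq B_\sigma$ on $\cZ^{\mathrm{s}}$. For any $F\in\cB^\perp$ we now have $\pi_*(\sigma^\vee\otimes F)=0$ over the stable locus for all $\sigma$, and so $F|_{\cZ^{\mathrm{s}}}=0$.

Finally, let $F\in\cB^\perp\cap\cN(\cZ)$, and consider a closed point which is not stable. By Lemmas~\ref{lem:stabilizers} and~\ref{lem:generation}, $F$ belongs to $\langle\cL\rangle$ over an affine neighborhood of its image in $Z$. It is also orthogonal to $\cL$ over that neighborhood, so it vanishes there. Hence $F=0$ and $\cB=\cN(\cZ)$.
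\end{proof}

\subsection{Koszul Complexes and Binary Octics}\label{sub:octics}

To verify hypothesis (3) we use the complexes of \v{S}penko and Van den Bergh \cite{SVdB}. Let $T\subset B^-\subset H$ be the maximal torus and the negative Borel subgroup. Let $\lambda$ be a dominant cocharacter of $H_0$ and $\chi$ a dominant weight. Write $V_{\leq0}\subset V$ for the sum of the weight spaces on which $\lambda$ is nonpositive. Let $C_{\lambda,\chi}$ be the pushforward of the character $\chi$ along $[V_{\leq0}/B^-]\to[V/H]$.

The Koszul resolution gives a filtration of $C_{\lambda,\chi}$ with one \emph{term} for each subset $I$ of the set of $\lambda$-positive weights of $V$. Up to a shift, this term is the derived induction of $\chi-\sum_{\beta\in I}\beta$ from $B^-$ to $H$. By Bott's theorem it is zero or a shifted irreducible representation. The empty set gives the representation of highest weight $\chi$. If $V^\lambda=0$, then $C_{\lambda,\chi}$ is supported on the unstable locus.

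\begin{Lemma}\label{lem:koszul}
Let $F\in D([V/H])$, and assume that the $\lambda$-weights of $F|_0$ are at most $\langle\lambda,\chi\rangle$. Let $F_{\mathrm{top}}$ be the summand of $F|_{V^\lambda}$ of weight $\langle\lambda,\chi\rangle$, and let $B^-_\lambda$ be the centralizer of $\lambda$ in $B^-$. Then
\[
\RHom(F,C_{\lambda,\chi})=R\Gamma([V^\lambda/B^-_\lambda],F_{\mathrm{top}}^\vee\otimes\chi).
\]
In particular this vanishes if all $\lambda$-weights of $F|_0$ are less than $\langle\lambda,\chi\rangle$.
\end{Lemma}

\begin{proof}
Represent $F$ by its minimal free resolution, and let $\mathfrak{n}^-$ be the Lie algebra of the unipotent radical of $B^-$. By adjunction, the left side is computed by the $T$-invariants of the complex $\Lambda^\bullet(\mathfrak{n}^-)^\vee\otimes\C[V_{\leq0}]\otimes(F|_0^\vee\otimes\chi)$. All three factors have nonnegative $\lambda$-weights, so only their parts of weight zero contribute.
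\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:windows} in case (c)]
Order $\cL$ by degree, compatibly with twists by $\theta$. It is enough to check the hypotheses of Proposition~\ref{prop:criterion} with $N=90$. The first is clear.

Let $d=\deg\rho'-\deg\rho\geq-9$. The stratum $\{0\}$ has cocharacter $-\zeta$ and $\eta=18>-d$. The other strata have cocharacters proportional to $\lambda_*-\frac{\tau}{2}\zeta$ for $\tau=1,2,3,4$, with $\eta=14,20,27,35$. The weights of $\rho^\vee\otimes\rho'$ are at most $8+9\tau/2<\eta$, so $(\rho,\rho')$ is faithful. Now let $j>i-N$ and $\deg E_j-\deg E_i<-9$. Then $(E_j,E_{i-N})$ is faithful, so $\RHom_{\cZ}(E_j,E_{i-N})=0$. By Lemma~\ref{lem:serre} also $\RHom_{\cZ}(E_i,E_j)=0$. This proves the second hypothesis.

Let $\chi$ have $\lambda_*$-weight $k\geq5$. Then $C_{\lambda_*,\chi}\in\cW^\perp$ by Lemma~\ref{lem:koszul}. Its terms for $I\neq\emptyset$ have highest weight $k-s$ or $s-k-1$ with $1\leq s\leq10$, which is less than $k$. By induction, $D([V/H])=\langle\cW^\perp,\cW\rangle$. For $S_i$ we take the $\cW$-component of the skyscraper $E_i\otimes\cO_0$.
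\end{proof}

\subsection{Plane Quartics}\label{sub:quartics}

We turn to case (d). The \emph{shape} of a weight $\chi$ is $(p,q)=(\chi_1-\chi_2+1,\chi_2-\chi_3+1)$, and its \emph{level} is $\max(|p|,|q|,|p+q|)$. For $p,q\geq1$ and $d\equiv p-q \pmod 3$, let $\Sigma_{p,q}(d)$ be the irreducible representation of degree $d$ whose highest weight has shape $(p,q)$. We omit $d$ from statements that hold for every $d$. Thus $\cL$ consists of the representations of level at most $6$, and the dual of $\Sigma_{p,q}$ is $\Sigma_{q,p}$.

By Bott's theorem, a weight of shape $(p,q)$ induces zero if $pq(p+q)=0$. Otherwise it induces a shifted irreducible representation of the same degree and level, whose shape is found by the moves
\[
(p,q)\sim(-p,p+q),\qquad (p,q)\sim(p+q,-q).
\]
We record a weight $\beta$ of $V$ by the pair $(\beta_1-\beta_2,\beta_2-\beta_3)$. The fifteen weights have degree $1$, and they are
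\begin{gather*}
(4,0),\ (2,1),\ (3,-1),\ (0,2),\ (1,0),\\
(2,-2),\ (-2,3),\ (-1,1),\ (-4,4),\ (-3,2),\\
(0,-1),\ (1,-3),\ (-2,0),\ (-1,-2),\ (0,-4).
\end{gather*}
The monomials $x^2z^2$, $xy^2z$, $y^4$ have weights $(2,-2)$, $(-1,1)$, $(-4,4)$.

\subsubsection{The complexes}
Let $C_{p,q}(d)$ and $A_{p,q}(d)$ be the complexes $C_{\lambda,\chi}$ for $\lambda=\lambda_*$ and $\lambda=(2,-1,-1)$ respectively, where $\chi$ is the highest weight of $\Sigma_{p,q}(d)$. For $\lambda=(2,-1,-1)$ we have $V^\lambda=0$, so $A_{p,q}|_{\cZ}=0$.

The $\lambda$-positive weights are the five in the first row above, together with $(-2,3)$ in the case of $C_{p,q}$ and $(2,-2)$ in the case of $A_{p,q}$. A subset $I$ with sum $(s,t)$ gives a term of degree $d-|I|$ and shape $\sim(p-s,q-t)$. Let $n=p+q\geq7$ and $I\neq\emptyset$.
\begin{enumerate}
\item[(C)] For $C_{p,q}$ we have $-2\leq s\leq10$, $-1\leq t\leq6$ and $1\leq s+t\leq13$. So the term has level less than $n$, unless $s\leq-q$, or $s\geq n+p$, or $p=1$ and $t=-1$. The sums with $s=-2$ are $(-2,3)$ and $(-2,5)$. Those with $s\geq9$ are $(9,0)$, $(9,2)$, $(10,0)$ and $(10,2)$. Those with $t=-1$ have $s\in\{3,4,7,8\}$.
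\item[(A)] For $A_{p,q}$ we have $0\leq s\leq12$, $|t|\leq3$ and $0\leq s+t\leq12$. The sums with $s+t\leq1$ are $(2,-2)$, $(1,0)$ and $(3,-2)$. So if $q\leq2$ and $2p+q\geq13$, there is exactly one term of level at least $n$, namely $\Sigma_{p-2,q+2}(d-1)$.
\end{enumerate}
In (A) the value $s=12$ is attained by two subsets, of sizes $5$ and $6$, with sums $(12,-2)$ and $(12,0)$. It follows that the terms of $A_{5,2}(d)$ are
\begin{equation}\label{eq:A52}
\Sigma_{5,2}(d),\quad\Sigma_{3,4}(d-1),\quad\Sigma_{4,3}(d-5),\quad\Sigma_{2,5}(d-6),
\end{equation}
each occurring once, and members of $\cL_{[d-5,d-1]}$.

\subsubsection{The exceptional sequence}
By Pieri's rule, for $3\mid d$ there is a nonzero morphism $\Sigma_{2,5}(d)\to\Sigma_{4,3}(d+1)$ on $[V/H]$, unique up to a scalar. Let $M(d)$ be its cone.

If $v$ is a highest weight vector of $\Sigma_{2,5}$, then $v\otimes V$ generates $\Sigma_{2,5}\otimes V$ under $\mathfrak{n}^-$. Hence the surjection onto $\Sigma_{4,3}$ sends $v\otimes x^2z^2$ to a highest weight vector. So the part of $M(d)|_{V^{\lambda_*}}$ of weight $5$ is a complex
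\begin{equation}\label{eq:top}
[\,\psi\xrightarrow{\ a\ }\psi'\,]
\end{equation}
of two characters of $T$, where $\psi$ has shape $(2,5)$. This complex is exact at semistable points. Conjugating by the longest element of the Weyl group, the same holds in weight $-5$. Therefore $M(d)|_{\cZ}\in\cN(\cZ)$.

Give $M(d)$ the degree $d+\frac12$, and order $\cL\cup\{M(d)\}$ by degree, compatibly with twists by $\theta$. This gives a sequence $(E_i)$. Each $M(d)$ is exceptional, being the mutation of an exceptional pair, and there are no backward morphisms for reasons of degree. So the sequence is exceptional, and it satisfies hypothesis (1) of Proposition~\ref{prop:criterion} with $N=80$.

\subsubsection{Faithful pairs}
Let $\mathsf{S}_1$ consist of $\cL$ and the representations $\Sigma_{4,3}$. Let $\mathsf{S}_2$ consist of $\mathsf{S}_1$ and the representations $\Sigma_{2,5}$. Let $\mathsf{S}_3$ consist of all irreducible representations of level at most $7$.

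\begin{Lemma}\label{lem:faithful}
Put $d=\deg\rho'-\deg\rho$. The pair $(\rho,\rho')$ is faithful in each of the following cases:
\begin{enumerate}
\item $\rho,\rho'\in\mathsf{S}_1$ and $d\geq-7$;
\item $\rho,\rho'\in\mathsf{S}_2$ and $d\geq-6$;
\item $\rho,\rho'\in\mathsf{S}_3$ and $d\geq-3$;
\item $\rho\in\mathsf{S}_1$, $\rho'=\Sigma_{2,5}$ and $d\geq-8$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1)--(3) we apply Theorem~\ref{thm:quant}. The stratum $\{0\}$ only requires $d>-15$. Up to scaling, the cocharacter of any other stratum is $\lambda_0-\tau\zeta$, with $\tau>0$ and $\lambda_0=(u,v-u,-v)$ dominant. Here $\lambda_0$ points towards the point nearest to the origin in the convex hull of some set of $\SL_3$-weights of $V$, and $\tau$ is the value of $\lambda_0$ at that point. So either $\lambda_0$ is a positive multiple of a weight on which it takes the value $\tau$, or it takes the value $\tau$ on two weights.

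Up to sign and permutation, a difference of two weights is a multiple of $(1,-1,0)$, $(1,-2,1)$, $(1,-3,2)$ or $(1,-4,3)$. Thus $(u,v)$ is $(7,5)$ or one of the six pairs in the table below. The dominant weights point in the directions $(2,1)$, $(5,4)$ and $(1,2)$. The pair $(7,5)$ does not occur, since its positive values $28,19,16,10,7,4,1$ are distinct. The table gives the least possible $\tau$ in the remaining cases.

Put $\Theta=\sum_\beta\max(0,\langle\lambda_0,\beta\rangle-\tau)$. Then $\eta=15\tau+\Theta-2(u+v)$. If $\rho$ and $\rho'$ have shapes $(p,q)$ and $(p',q')$, the condition of Theorem~\ref{thm:quant} for $\rho^\vee\otimes\rho'$ reads
\[
(vp+uq)+(up'+vq')<\Theta+(15+d)\tau .
\]
Let $w_k$ be the maximum of the left side for $\rho,\rho'\in\mathsf{S}_k$.
\[
\begin{array}{c|l|cc|ccc}
(u,v)&\text{positive values of }\lambda_0&\tau&\Theta&w_1&w_2&w_3\\\hline
(2,1)&8,5,5,2,2,2&2&12&22&23&26\\
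(5,4)&20,14,11,8,5,2,2&2&48&63&65&68\\
(1,1)&4,3,2,2,1,1&1&7&14&14&14\\
(4,5)&16,13,10,7,7,4,4,1&4&33&63&65&68\\
(5,7)&20,17,14,11,8,8,5,2&8&30&84&88&94\\
(1,2)&4,4,4,4,4,1,1,1,1&1&15&22&23&26
\end{array}
\]
In every row $w_1<\Theta+8\tau$, $w_2<\Theta+9\tau$ and $w_3<\Theta+12\tau$. The right sides increase with $\tau$, because at most five values exceed the listed $\tau$. This proves (1)--(3).

For (4) it remains to treat $d=-7$ and $d=-8$. By \eqref{eq:A52}, on $\cZ$ the bundle $\rho'$ is generated by members of $\mathsf{S}_1$ with degrees in $\deg\rho+[-7,-2]$ and members of $\mathsf{S}_3$ with degrees in $\deg\rho+[-3,-1]$. By (1) and (3), $\RHom_{\cZ}(\rho,\rho')=0=\RHom(\rho,\rho')$.
\end{proof}

\begin{Lemma}\label{lem:hyp2}
The pair $(E_i,E_j)$ is faithful whenever $j>i-80$.
\end{Lemma}

\begin{proof}
Put $\delta=\deg E_j-\deg E_i$. Applying Lemma~\ref{lem:faithful} to the terms of $E_i$ and $E_j$, we see that the pair is faithful in the following ranges.
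\[
\begin{array}{c|cccc}
\text{type of }(E_i,E_j)&(\cL,\cL)&(\cL,M)&(M,\cL)&(M,M)\\\hline
\text{range}&\delta\geq-7&\delta\geq-15/2&\delta\geq-13/2&\delta\geq-6
\end{array}
\]
In the last column $\delta$ is a multiple of $3$. The pair $(E_j,E_{i-80})$ has degree difference $-15-\delta$. So if $(E_i,E_j)$ is outside these ranges, then $(E_j,E_{i-80})$ is inside them. Since $j>i-80$, we get $\RHom_{\cZ}(E_j,E_{i-80})=0$. By Lemma~\ref{lem:serre}, $\RHom_{\cZ}(E_i,E_j)=0=\RHom(E_i,E_j)$.
\end{proof}

\subsubsection{Admissibility}
Recall that $\cW$ is generated by $\cL$ and the objects $M(d)$.

\begin{Lemma}\label{lem:admissible}
We have $D([V/H])=\langle\cW^\perp,\cW\rangle$.
\end{Lemma}

\begin{proof}
Put $G(d)=A_{6,1}(-d)^\vee$. By (A), its terms are $\Sigma_{1,6}(d)$ and $\Sigma_{3,4}(d+1)$, once each, and members of $\cL$. Since $G(d)$ vanishes on $\cZ$, its part of weight $5$ on $V^{\lambda_*}$ is, up to a shift, of the form \eqref{eq:top} with $\psi$ of shape $(1,6)$. Let $\cG$ be generated by all the $G(d)$. Let $\cC$ be generated by all twists of
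\[
A_{p,q}\ \ (2p+q\geq13),\qquad C_{p,q}\ \ (p+q\geq8),\qquad C_{3,4},\ C_{4,3},\ C_{5,2}.
\]

\emph{Step 1: the sequence $\cC,\cW,\cG$ is semiorthogonal.} The terms of the generators of $\cW$ and $\cG$ satisfy $p+q\leq7$ and $2p+q\leq11$. So Lemma~\ref{lem:koszul} applies directly to the first two families. It also shows that $\cL$ has no morphisms to the last three complexes.

Let $C_{\lambda_*,\chi}$ be one of these three, and let $F$ be $M(d)$ or $G(d)$. By Lemma~\ref{lem:koszul} and \eqref{eq:top}, $\RHom(F,C_{\lambda_*,\chi})$ is a shift of $(\C[b,c]\otimes(\chi-\psi))^T$. This is zero unless $\chi-\psi$ is a nonnegative combination of $(-1,1)$ and $(-4,4)$. That is impossible, because $\chi$ has $p\geq3$ and $\psi$ has $p\leq2$.

Finally, $\RHom(G,E_i)=\RHom(E_i^\vee,A_{6,1})=0$, since the terms of $E_i^\vee$ satisfy $2p+q\leq12$.

\emph{Step 2: these three subcategories generate.} We obtain every $\Sigma_{p,q}$ by induction on the level $n$, using (A) and (C). For $n\leq6$ there is nothing to prove. For $n=7$ we proceed from left to right in the following table. Its last row lists the other terms of level at least $7$ in the complex that is used.
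\[
\begin{array}{c|cccccc}
\text{shape}&(4,3)&(2,5)&(6,1)&(5,2)&(3,4)&(1,6)\\\hline
\text{complex}&C_{4,3}&M&A_{6,1}&C_{5,2}&C_{3,4}&G\\
\text{other terms}&\text{none}&(4,3)&(4,3)&(6,1),(4,3)&(4,3),(2,5)&(3,4)
\end{array}
\]
Let $n\geq8$. We treat the shapes of level $n$ in the following order.
\begin{itemize}
\item If $p\geq2$, $q\geq3$ and $(p,q)\neq(2,6)$, all other terms of $C_{p,q}$ have lower level.
\item If $q\leq2$, the complex $A_{p,q}$ reduces to $(p-2,q+2)$, which has been treated.
\item The other terms of level at least $8$ in $C_{2,6}$ are $(-8,6)\sim(6,2)$ and $(-8,4)\sim(4,4)$.
\end{itemize}
This gives all shapes of level $n$ with $p\geq2$, and it remains to treat $C_{1,n-1}$. Its terms with $t=-1$ have shapes $(m,n-m)$ with $m\in\{2,3,6,7\}$. Terms with $s\geq n+1$ exist only for $n\leq9$. For $n=9$ they are $(8,1)$ and $(6,3)$. For $n=8$ they are $(7,1)$, $(5,3)$, $(5,4)$ and $(7,2)$.

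The last two have level $9$, so we must obtain them without using $(1,7)$. The other terms of level at least $8$ in $C_{5,4}$ have $s+t=1$, and they are $(4,4)$ and $(7,1)$. Those in $A_{7,2}$ have $s+t\leq1$, and they are $(5,4)$, $(6,2)$ and $(4,4)$. This completes the induction, and so $D([V/H])=\langle\cC,\cW,\cG\rangle$.

\emph{Step 3: conclusion.} By Lemma~\ref{lem:koszul}, the twists of $A_{6,1}$ are exceptional and mutually orthogonal. The same then holds for the $G(d)$. The skyscraper $K=\Sigma_{1,6}(d)\otimes\cO_0$ lies in $\cW^\perp$. The complex $\RHom(G(d'),K)$ is one-dimensional if $d'=d$ and zero otherwise. Hence the cone of the evaluation map $\RHom(G(d),K)\otimes G(d)\to K$ lies in $\cG^\perp=\langle\cC,\cW\rangle$. Therefore $G(d)$ is generated by $\cW^\perp$ and $\cW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartics}]
We have checked hypotheses (1) and (2) of Proposition~\ref{prop:criterion}. For (3), use Lemma~\ref{lem:admissible} to define $S_i$ as the $\cW$-component of $E_i\otimes\cO_0$ if $E_i\in\cL$, and of $\Sigma_{2,5}(d)\otimes\cO_0$ if $E_i=M(d)$. The objects listed in the theorem are the $80$ consecutive $E_i$ with degrees in $[0,14]$.
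\end{proof}

\section{The Derived Category of $\Mbar_3$}\label{sec:M3}

\subsection{Crossing an Isolated Wall}\label{sub:wall}

A weighted blowup and its base are two open substacks of the quotient by $\Gm$ of the deformation to the weighted normal cone (see \cite{QR} and \cite[\S2.1]{ACLP}). This allows us to treat weighted blowups and flips at the same time.

Let $(H,V)$ be as in case (a), (b) or (c) of \S\ref{sub:cases}. Let $V_-\neq0$ be a sum of characters of $H$ which have negative degree and are trivial on $H_0$. Assume that $e=-\deg\det V_-$ is less than $\ell$. Put
\[
\cR=[(V\times V_-)/H],\qquad\cR^+=[(V^{\sst}\times V_-)/H],\qquad\cR^-=[(V\times(V_-\smallsetminus0))/H],
\]
and let $R$ be the affine quotient. The substacks $\cR^\pm$ are the semistable loci of $\theta^{\pm1}$. The reduced fiber of $\cR^+$ over $0\in R$ is $\cZ$. The closed points of $\cR^-$ over $0$ lie in $\{0\}\times V_-$.

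\begin{Def}
An \emph{isolated wall} with model $(H,V,V_-)$ consists of a smooth finite type stack $\cX$ with affine diagonal, open substacks $\cX^\pm$, a morphism from $\cX$ to a separated algebraic space $X$ of finite type, and a point $x\in X$, with the following properties.
\begin{itemize}
\item Both $\cX^+$ and $\cX^-$ contain the preimage $\cX^0$ of $X\smallsetminus x$.
\item There is a pointed affine variety $(U,o)$, \'etale over both $(X,x)$ and $(R,0)$, with an isomorphism $\cX_U\simeq\cR_U$ over $U$ which identifies $\cX^\pm_U$ with $\cR^\pm_U$.
\end{itemize}
\end{Def}

We may assume that $o$ is the only point of $U$ over $x$ and the only one over $0$. Then $\cZ$ is a closed substack of $\cX^+$. When $H=\Gm$, the next result is a form of the wall-crossing formula of \cite{HL,BFK}.

\begin{Prop}\label{prop:wall}
For an isolated wall, the sheaves $\cO_{\cZ}\otimes\rho$ with $\rho\in\cL_{[e-\ell,0)}$, ordered by degree, form an exceptional collection in $\cN(\cX^+)$. Its left orthogonal is equivalent to $\cN(\cX^-)$.
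\end{Prop}

\begin{proof}
Put $\Omega=\cL_{[0,e)}$ and $F_\rho=\cO_{\cZ}\otimes\rho$. We have $\cL\subset\cN(\cR^+)$ because $\cL\subset\cN(\cZ)$. We have $\cL\subset\cN(\cR^-)$ because the identity components of the stabilizers on $\cR^-$ lie in $H_0$.

\emph{Step 1: morphisms in the local model.} Let $\rho,\rho'\in\Omega$. Then
\[
\RHom_{\cR^+}(\rho,\rho')=\bigoplus_{k\geq0}\RHom_{\cZ}(\rho,\rho'\otimes\Sym^kV_-^\vee)=\RHom_{\cR}(\rho,\rho')
\]
by Proposition~\ref{prop:windows}(1). The local cohomology of $\cO$ along $V\times0$ is $\C[V]\otimes\det V_-\otimes\Sym V_-$, which has degrees at most $-e$. Hence also $\RHom_{\cR^-}(\rho,\rho')=\RHom_{\cR}(\rho,\rho')$. By flat base change, restriction from $\langle\Omega\rangle\subset D(\cR_U)$ to either $\cR_U^\pm$ is fully faithful.

The Koszul resolution of $F_\rho$ consists of $\rho$ and members of $\cL$ with degrees in $(\deg\rho,\deg\rho+e]$. For $\rho\in\cL_{[e-\ell,0)}$ and $\sigma\in\cL_{[\deg\rho,e)}$, Proposition~\ref{prop:windows}(1) gives
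\[
\RHom_{\cR^+}(\sigma,F_\rho)=\Hom_H(\sigma,\rho).
\]
It follows that the $F_\rho$ form an exceptional collection in $\cN(\cX^+)$, and that $\Omega$ has no morphisms to them on $\cR^+_U$.

\emph{Step 2: generation in the local model.} We claim that any $F\in\cN(\cR^\pm_U)$ lies in $\langle\cL\rangle$ after shrinking $U$. We check the hypothesis of Lemma~\ref{lem:generation}. On $\cR^+_U$ it holds because $F|_{\cZ}$ lies in $\cN(\cZ)=\langle\cL\rangle$. On $\cR^-_U$, the stabilizer $K$ of a closed point over $o$ has identity component $H_0$. A small irreducible representation of $K$ occurs in some irreducible representation of $H$. The $H_0$-constituents of the latter are conjugate under $H$, so it belongs to $\cL$.

On $\cR^-$ the Koszul complex of $V_-$ is exact, so $\langle\cL\rangle=\langle\Omega\rangle$. On $\cR^+$, the Koszul resolutions show that $\Omega$ and the $F_\rho$ generate $\cL_{[e-\ell,e)}$. Pulling back Proposition~\ref{prop:windows}(2) along $\cR^+\to\cZ$, we see that they generate all of $\cL$.

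\emph{Step 3: gluing.} Let $\cG\subset D(\cX)$ consist of the objects whose restriction to $\cX^0$ lies in $\cN(\cX^0)$, and whose fiber at the origin of $\cR_U$ involves only members of $\Omega$. By Lemma~\ref{lem:generation}, such an object lies in $\langle\Omega\rangle$ on $\cX_U$ after shrinking $U$. So restriction maps $\cG$ to $\cN(\cX^\pm)$. Both functors are fully faithful. Indeed, this can be checked on the pushforwards to $X$ of the sheaves of homomorphisms, where it is clear over $X\smallsetminus x$ and follows from Step 1 over $U$. By Step 1, the image in $\cN(\cX^+)$ is left orthogonal to the $F_\rho$.

Conversely, let $F$ be an object of $\cN(\cX^-)$, or an object of $\cN(\cX^+)$ left orthogonal to the $F_\rho$. By Steps 1 and 2, after shrinking $U$, the pullback of $F$ to $\cX_U^\pm$ is the restriction of an object of $\langle\Omega\rangle\subset D(\cX_U)$. By Nisnevich descent for perfect complexes \cite[\S5]{HR}, this object glues with $F|_{\cX^0}$ to an object of $\cG$ extending $F$.
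\end{proof}

\subsection{The Hyperelliptic Divisor}\label{sub:hyperelliptic}

We need two facts about curves. The first is the classification of semistable quartics (see \cite[Chapter 4]{MFK} and \cite{HyL}). It shows that a plane quartic is semistable and does not degenerate to the double conic if and only if its singularities are nodes, cusps and tacnodes.

For the second, call a reduced connected curve with planar singularities \emph{$3$-connected} if $C_1\cdot C_2\geq3$ for every decomposition $C=C_1\cup C_2$ into nonempty subcurves without common components. Such a curve of genus at least $2$ has very ample dualizing sheaf or is a finite double cover of $\bP^1$ \cite[Theorem 3.6]{CFHR}.

\begin{Lemma}\label{lem:curves}
\begin{enumerate}
\item The stack $\Mbar_3(7/10-\epsilon)$ parametrizes the plane quartics and the genus $3$ double covers of $\bP^1$ whose singularities are nodes, cusps and tacnodes.
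\item We have $\Mbar_{2,1}(2/3-\epsilon)\simeq\cP(2,3,4,5,6)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $\omega_C$ is ample and $C_1\cdot C_2\leq2$. Then both $C_i$ have positive arithmetic genus, and $g=p_a(C_1)+p_a(C_2)+C_1\cdot C_2-1$.

(1) In genus $3$, a separating node cuts off an elliptic tail. If there is no separating node and $C_1\cdot C_2=2$, then $C$ consists of two elliptic bridges, or of two elliptic tails meeting at a tacnode. Conversely, a forbidden subcurve gives a decomposition with $C_1\cdot C_2\leq2$; a chain with its two ends glued together has even genus and so does not occur. Thus the $(7/10-\epsilon)$-stable curves are the $3$-connected curves with the stated singularities. Reduced quartics and reduced double covers of genus $3$ are $3$-connected, and the claim follows.

(2) If $\omega_C$ were not ample, the marked point would lie on a rational component meeting the rest of the curve with multiplicity $2$. The rest would then contain a forbidden tail or bridge. A separating node would also cut off an unmarked elliptic tail. So $C$ is $3$-connected, and it is a double cover of $\bP^1$. For such a curve, stability means that the marked point is unramified and that the branch points have multiplicity at most $5$. These are the curves $w^2=x^6+a_2x^4+\dots+a_6$ with $(a_2,\dots,a_6)\neq0$, marked at the point at infinity where $w/x^3=1$. This form is unique up to rescaling $x$.
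\end{proof}

The next proof is a stack-theoretic form of the hyperelliptic contraction of \cite{HyL}.

\begin{Prop}\label{prop:hyperelliptic}
The category $\cN(\Mbar_3(7/10-\epsilon))$ has a full exceptional collection of length $165$.
\end{Prop}

\begin{proof}
Consider the curves which are complete intersections of type $(2,4)$ in $\cP(1,1,1,2)$ and avoid the stacky point. Their homogeneous coordinate rings are their canonical rings, so they form a smooth open substack of the stack of all curves. After completing the square, their equations are
\[
sw=q(x,y,z),\qquad w^2=f(x,y,z),
\]
where $s\in\C$, $q$ is a quadratic form and $f$ is a quartic form. The Fitting support of the pushforward of $\cO_C$ to $\bP^2$ is the quartic $q^2-s^2f$. Let $\cX$ be the open substack where this quartic is semistable. Let $X$ be the GIT moduli space of quartics, pointed at the double conic.

The open substack $\cX^-=\{s\neq0\}$ is isomorphic to $\cQ$. Its complement consists of the double covers of smooth conics. Let $\cX^+\subset\cX$ be the locus of curves with only nodes, cusps and tacnodes. By Lemma~\ref{lem:curves}(1), $\cX^+=\Mbar_3(7/10-\epsilon)$. By the classification of quartics, both $\cX^\pm$ contain $\cX^0$.

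We claim that this is an isolated wall, with $(H,V)$ as in case (c) and $V_-$ the character of degree $-1$. Fix a smooth conic $q_0$, and identify $V$ with the $\SO(q_0)$-invariant complement of the multiples of $q_0$ among quartic forms. By Luna's slice theorem, the map $h\mapsto q_0^2-h$ identifies $[V/\PGL_2]_U$ with $\cQ_U$, for a neighborhood $U$ of $0$ in $V/\!\!/\PGL_2$ which is \'etale over $X$. The map $(f,s)\mapsto s^2f$ identifies $R$ with $V/\!\!/\PGL_2$. The family
\[
sw=q_0,\qquad w^2=f,\qquad (f,s)\in V\times V_-,
\]
therefore defines a morphism $\cR_U\to\cX_U$ which is an isomorphism where $s\neq0$.

Where $s=0$, both sides classify double covers of a smooth conic defined by a binary octic. So the morphism is bijective on points and on automorphism groups. It is also surjective on tangent spaces at these points. Indeed, a first order deformation is put in the above form by a linear change of $x,y,z$, by completing the square, and by reducing $f$ modulo $q_0$. Thus the morphism is representable, \'etale and bijective, hence an isomorphism. Over the double conic, $\cX^+$ consists of the double covers whose branch points have multiplicity at most $4$, that is, of the semistable octics. This proves the claim.

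Here $\ell-e=17$, so Proposition~\ref{prop:wall} adds $5\cdot17=85$ objects to the $80$ of Theorem~\ref{thm:quartics}.
\end{proof}

\subsection{Pseudostable Curves}\label{sub:ps}

\begin{Prop}\label{prop:ps}
The stacks $\Mbar_3^{\ps}$ and $\Mbar_{2,1}^{\ps}$ have full exceptional collections of lengths $249$ and $61$.
\end{Prop}

\begin{proof}
At each of the three walls below, exactly one closed point contains an atom. By Theorem~\ref{thm:HK} the wall is then isolated, and its model is read off from the weights in \S\ref{sub:HK}.

\emph{Genus $3$, $\alpha=7/10$.} Since elliptic tails are forbidden, the complement of an atom is an elliptic bridge. At a closed point it is therefore a second atom. The resulting curve consists of two atoms meeting at two nodes. Its automorphism group is the group $H$ of case (b): the factor $S_2$ exchanges the atoms, and $\mu_2$ acts by $w\mapsto-w$ on both. The deformations of the two tacnodes form $V$. The smoothings of the two nodes have weight $(-1,-1)$, and their sum and difference span two characters of $H$. These form $V_-$, so $e=4$ and $\ell-e=14$.

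In each even degree, $\cL$ has four characters and four representations of dimension $2$. In each odd degree it has four representations of dimension $2$. So Proposition~\ref{prop:wall} adds $7\cdot8+7\cdot4=84$ objects, and $165+84=249$.

\emph{Genus $2$, $\alpha=2/3$.} The closed point is the marked atom itself. We are in case (a), with $H=\Gm$, with weights $(4,6,8,10)$ on $V$, and with weight $-1$ on $V_-$. The stack $\cP(2,3,4,5,6)$ of Lemma~\ref{lem:curves}(2) has a full exceptional collection of $20$ line bundles. The wall adds $28-1=27$ objects.

\emph{Genus $2$, $\alpha=7/10$.} The closed point is an atom meeting, at two nodes, a rational curve which carries the marked point. We are in case (a), with $H=\Gm\times\mu_2$, with weights $(2,3,4)$ on $V$, and with weights $(-1,-1)$ on $V_-$. The wall adds $2\cdot(9-2)=14$ objects, and $20+27+14=61$.
\end{proof}

\subsection{Elliptic Tails}\label{sub:tails}

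Let $(g,n)$ be $(3,0)$ or $(2,1)$. Replacing elliptic tails by cusps defines a morphism $\Mbar_{g,n}\to\Mbar_{g,n}^{\ps}$ (see \cite{HH}). Theorem~\ref{thm:HK} at $\alpha=9/11$ describes it locally. Each cusp contributes three coordinates $(a,b,s)$ of weights $(4,6,-1)$, and the two open substacks are given by $(a,b)\neq0$ and by $s\neq0$. The morphism is $(a,b,s)\mapsto(s^4a,s^6b)$. So \'etale locally around a curve with $m$ cusps, it is the product of an affine space with $m$ copies of the weighted blowup of $0\in\A^2$ with weights $(4,6)$.

Normalizing at the cusps identifies the stack of pseudostable curves with $k$ chosen ordered cusps with $\Mbar^{\ps}_{g-k,n+k}$. Consider the diagram
\[
\Mbar^{\ps}_{g-k,n+k}\xleftarrow{\ p\ }\Mbar_{g-k,n+k}\times(\Mbar_{1,1})^k\xrightarrow{\ \xi\ }\Mbar_{g,n},
\]
where $\xi$ attaches $k$ elliptic tails. Let $L_1,\dots,L_k$ be the normal line bundles corresponding to the $k$ nodes. For a sequence $\mathbf{a}=(a_1\leq\dots\leq a_k)$ in $\{1,\dots,9\}$, let $S_{\mathbf{a}}\subset S_k$ be its stabilizer. Dividing the first two stacks by $S_{\mathbf{a}}$, we obtain a functor
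\[
\Phi_{\mathbf{a}}=\xi_*\Bigl(p^*(-)\otimes\bigotimes_iL_i^{a_i}\Bigr)\colon D\bigl([\Mbar^{\ps}_{g-k,n+k}/S_{\mathbf{a}}]\bigr)\longrightarrow D(\Mbar_{g,n}).
\]
For $k=0$ this is the pullback from $\Mbar^{\ps}_{g,n}$. A similar symmetrization for ordinary blowups is used in \cite{CT}.

\begin{Prop}\label{prop:tails}
The functors $\Phi_{\mathbf{a}}$, for $0\leq k\leq g$, are fully faithful. Their images, ordered by decreasing $\sum a_i$, form a semiorthogonal decomposition of $D(\Mbar_{g,n})$.
\end{Prop}

\begin{proof}
These functors and their right adjoints commute with \'etale base change on $\Mbar^{\ps}_{g,n}$. By conservative descent \cite{BS}, we may check the statement on a chart as above. Let $Z_1,\dots,Z_m$ be the branches of the cuspidal locus there. On this chart $\Phi_{\mathbf{a}}$ is a direct sum of functors $\Phi_{\mathbf{b}}$. They are indexed by the vectors $\mathbf{b}\in\{0,\dots,9\}^m$ whose nonzero entries are a rearrangement of $\mathbf{a}$, and the source of $\Phi_{\mathbf{b}}$ is $D(\bigcap_{b_i\neq0}Z_i)$.

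We use Li's blowup formula \cite[Theorem 1.1]{Li}. For a weighted blowup $\widetilde{Y}\to Y$ of a smooth stack along a smooth center $Z$, with total weight $w$ and exceptional divisor $E$, it says that
\[
D(\widetilde{Y})=\bigl\langle D(Z)\otimes\cO_E((w-1)E),\ \dots,\ D(Z)\otimes\cO_E(E),\ D(Y)\bigr\rangle .
\]
Here $w=10$. Applying the formula to one branch at a time, we see that the $\Phi_{\mathbf{b}}$ are fully faithful and that their images generate. Any branch may be blown up last. So there are no morphisms from the image of $\Phi_{\mathbf{b}}$ to that of $\Phi_{\mathbf{b}'}$ as soon as $b_i<b_i'$ for some $i$. This holds whenever $\mathbf{b}\neq\mathbf{b}'$ and $\sum b_i\leq\sum b_i'$, which proves both assertions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

By Propositions~\ref{prop:ps} and~\ref{prop:tails}, it remains to examine the components in genus $1$ and $0$. The stack $\Mbar^{\ps}_{1,2}$ parametrizes the curves $w^2=x^4+a_2x^2+a_3x+a_4$ with $(a_2,a_3,a_4)\neq0$, marked at the two points at infinity. So it is $\cP(2,3,4)$ (compare \cite{In}), and it has a full exceptional collection of length $9$. The involution $w\mapsto-w$ exchanges the markings. Hence $[\Mbar^{\ps}_{1,2}/S_2]=\cP(2,3,4)\times BS_2$, which has one of length $18$. The stack $\Mbar^{\ps}_{0,3}$ is a point, and its quotients by the trivial group, $S_2$ and $S_3$ contribute $1$, $2$ and $3$ objects.

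There are $9$ sequences $\mathbf{a}$ of length $1$. In length $2$ there are $36$ with trivial stabilizer and $9$ with stabilizer $S_2$. In length $3$ there are $84$, $72$ and $9$ with stabilizer trivial, $S_2$ and $S_3$ respectively. So $\Mbar_3$ has a full exceptional collection of length
\[
249+9\cdot61+(36\cdot9+9\cdot18)+(84+72\cdot2+9\cdot3)=1539,
\]
and $\Mbar_{2,1}$ has one of length $61+9\cdot9+(36+9\cdot2)=196$.\qed

\section{Applications}\label{sec:applications}

We conclude by proving the two parts of Corollary~\ref{cor:main}.

\subsection{K-theory of $\Mbar_3$}
Algebraic K-theory sends semiorthogonal decompositions to direct sums. Theorem~\ref{thm:main} therefore gives $K_i(\Mbar_3)\simeq K_i(\C)^{\oplus1539}$. In particular the classes of the exceptional objects form a basis of $K_0(\Mbar_3)$. In this basis the Euler form is upper triangular with ones on the diagonal, so it is unimodular. In the same way $K_0(\Mbar_{2,1})\simeq\Z^{196}$.

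\subsection{Orbifold Cohomology of $\Mbar_3$}
For a smooth proper Deligne--Mumford quotient stack $\cX$ with inertia stack $I\cX$, the Hochschild homology of $D(\cX)$ is
\[
HH_i(D(\cX))\simeq\bigoplus_{p-q=i}H^q(I\cX,\Omega^p_{I\cX})
\]
(see \cite{HLP}). For $\cX=\Mbar_3$, Theorem~\ref{thm:main} and additivity show that the left side vanishes for $i\neq0$ and has dimension $1539$ for $i=0$. By the Hodge decomposition, $H^*(I\Mbar_3,\C)$ has dimension $1539$ and is spanned by classes of type $(p,p)$. This completes the proof of Corollary~\ref{cor:main}.\qed

\begin{thebibliography}{AFSW}

\bibitem[AFSW]{AFSW} J. Alper, M. Fedorchuk, D. I. Smyth and F. van der Wyck, \emph{Log minimal model program for the moduli space of stable curves: the second flip}, arXiv:1308.1148. The parts used here appeared in Compos. Math. \textbf{153} (2017).

\bibitem[AHR]{AHR} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

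\bibitem[ACLP]{ACLP} V. Arena, A. Cela, A. Landi and M. Pernice, \emph{K-theory of weighted blowups}, arXiv:2607.22918.

\bibitem[BFK]{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem[BS]{BS} D. Bergh and O. M. Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. \textbf{360} (2020).

\bibitem[BPT]{BPT} C. Bu, T. P\u{a}durariu and Y. Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, \emph{Derived category of moduli of pointed curves II}, arXiv:2002.02889.

\bibitem[CFHR]{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999).

\bibitem[EH]{EH} D. Edidin and Z. Hu, \emph{The $K$-theory of the moduli stacks $\mathcal{M}_2$ and $\Mbar_2$}, arXiv:2311.12122.

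\bibitem[Fa]{Fa} C. Faber, \emph{Chow rings of moduli spaces of curves I: the Chow ring of $\Mbar_3$}, Ann. of Math. \textbf{132} (1990).

\bibitem[HR]{HR} J. Hall and D. Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. \textbf{153} (2017).

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HLK]{HLK} D. Halpern-Leistner and K. Kemboi, \emph{Full exceptional collections of vector bundles on rank-two linear GIT quotients}, arXiv:2202.12876.

\bibitem[HLP]{HLP} D. Halpern-Leistner and D. Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom. Topol. \textbf{24} (2020).

\bibitem[HH]{HH} B. Hassett and D. Hyeon, \emph{Log canonical models for the moduli space of curves: the first divisorial contraction}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[HyL]{HyL} D. Hyeon and Y. Lee, \emph{Log minimal model program for the moduli space of stable curves of genus three}, Math. Res. Lett. \textbf{17} (2010).

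\bibitem[In]{In} G. Inchiostro, \emph{Moduli of genus one curves with two marked points as a weighted blow-up}, arXiv:2109.06451.

\bibitem[Li]{Li} O. Li, \emph{A semi-orthogonal decomposition theorem for weighted blowups}, arXiv:2501.08624.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Or]{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, arithmetic, and geometry, vol. II, Progr. Math. \textbf{270}, Birkh\"auser, 2009.

\bibitem[PT]{PT} N. Pagani and O. Tommasi, \emph{The orbifold cohomology of moduli of genus 3 curves}, arXiv:1103.0151.

\bibitem[Pe]{Pe} M. Pernice, \emph{The (almost) integral Chow ring of $\Mbar_3$}, arXiv:2303.13614.

\bibitem[QR]{QR} M. H. Quek and D. Rydh, \emph{Weighted blow-ups}, preprint.

\bibitem[Re]{Re} J. V. Rennemo, \emph{The homological projective dual of $\Sym^2\bP(V)$}, Compos. Math. \textbf{156} (2020).

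\bibitem[SVdB]{SVdB} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017).

\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).

\bibitem[Ze]{Ze} M. R. Zeng, \emph{The integral $K_0$-ring of the stack of smooth hyperelliptic curves}, arXiv:2610.27267.

\end{thebibliography}

\end{document}
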